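\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{spn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\vol}{\operatorname{vol}}

\title{Fans and Antichains:\\
When the Nonlinear Directed Laplacian Can Be Sparsified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral sparsifier of a digraph $G$ is a reweighted subgraph that
approximates
\[
   Q_G^+(x)=\sum_{(u,v)\in E}w_{uv}(x_u-x_v)_+^2
\]
at every potential $x$. Some digraphs need $\Omega(n^2)$ arcs, and
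smaller sparsifiers are known for special classes, such as tournaments and
simple Eulerian digraphs. We ask what decides the matter in general, and we
prove two characterizations.

First, an unweighted digraph can be sparsified to $n^{2-\Omega(1)}$ arcs with
error $n^{-\Omega(1)}$ if and only if no approximate antichain meets nearly
quadratically many arcs. A polynomial-time algorithm finds either the
sparsifier or the antichain. For weighted digraphs, the corresponding decision
problem is NP-hard.

Second, for every weighted digraph and all inclusion probabilities, the expected
error of independent sampling lies, up to polylogarithmic factors, between the
expected largest leverage of a sampled star forest and the square root of that
quantity, when the quantity is small. This is a directed Spielman--Srivastava
theorem with a converse.

As applications, we classify the hereditary classes with subquadratic
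sparsifiers, and we show that every orientation of a random graph of any density
has a nearly linear sparsifier.
\end{abstract}

\section{Introduction}

Every undirected graph can be sparsified by sampling edges according to their
effective resistances~\cite{SS}. No such statement holds for digraphs: if all
arcs go from one side of a bipartition to the other, each arc is the only arc of
some directed cut~\cite{Cohen}. Cen, Cheng, Panigrahi, and Sun~\cite{Cen}
obtained nearly linear cut sparsifiers for digraphs whose cuts are balanced. As
a spectral counterpart, they proposed preserving the energy
\[
   Q_G^+(x):=\sum_{(u,v)\in E}w_{uv}(x_u-x_v)_+^2
\]
of the nonlinear directed Laplacian~\cite{Y16}. A reweighted subgraph $H$ is a
\emph{$(1\pm\eps)$-spectral sparsifier} if
$|Q_H^+(x)-Q_G^+(x)|\le\eps Q_G^+(x)$ for all $x\in\mathbb R^V$. We write
$\spn_\eps(G)$ for the least number of arcs of such an $H$.

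Yoshida~\cite{Y26} showed that cut balance does not govern $\spn_\eps$. Simple
Eulerian digraphs need $\widetilde\Theta(n^{3/2})$ arcs in the worst case for
constant error, while tournaments need only $\widetilde O(n/\eps^3)$. This
leaves open which property does govern it. We identify the obstruction to
subquadratic sparsification of unweighted digraphs, and the obstruction to
independent sampling in all weighted digraphs.

\subsection{Our results}

We state the two characterizations and then an application to expanders.
Digraphs have $n$ vertices and no loops or parallel arcs. Opposite arcs are
allowed. A digraph is \emph{simple} if all its weights are one. We put
$L:=\lceil\log_2(2n)\rceil$, and $\widetilde O$ hides powers of $L$. The letters
$C,c$ denote positive universal constants.

Both obstructions are described by \emph{lengths}
$\ell\in\mathbb R_{\ge0}^E$. Let $\dist_\ell(u,v)$ be the directed distance,
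which is infinite if $v$ is unreachable from $u$, and let
$\|\ell\|^2:=\sum_ew_e\ell_e^2$.

\paragraph{Simple digraphs: antichains are the only quadratic obstruction.}
A vertex set $A$ of a simple digraph is an \emph{$M$-antichain} if there are
lengths with
\[
   \|\ell\|^2\le Mn
   \qquad\text{and}\qquad
   \dist_\ell(u,v)\ge1\quad\text{for all distinct }u,v\in A.
\]
For $M=0$ this means that no vertex of $A$ reaches another. Let $\deg(v)$ be the
number of vertices adjacent to $v$ in either direction, and put
$\vol(A):=\sum_{v\in A}\deg(v)$.

\begin{theorem}[A sparsifier or an antichain]\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a simple digraph
$G$ and an integer $2\le K\le n$, returns one of the following.
\begin{enumerate}[label=(\alph*)]
\item A set $E_0$ of at most $14n^2/K$ arcs with this property. For every
$0<\eps\le1/2$, keeping $E_0$ and sampling the other arcs independently at rate
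$\min\{1,CL^9/(K\eps^2)\}$ gives, with probability at least $3/4$, a
$(1\pm\eps)$-spectral sparsifier with $\widetilde O(n^2/(K\eps^2))$ arcs.
\item A $2^{16}K^6$-antichain, with its lengths, consisting of at least
$n/(16K^3)$ vertices of degree at least $n/K$. In this case
$\spn_\eps(G)\ge n^2/(64K^4)$ for $\eps\le2^{-28}K^{-10}$.
\end{enumerate}
\end{theorem}

The bound in (b) holds for all sparsifiers of the given digraph, however they
are constructed. So if any method achieves $n^2/T$ arcs and error $1/T$, where
$1\le T\le n^2$, then the algorithm achieves
$\widetilde O(n^2/(T^{1/10}\eps^2))$ arcs and error $\eps$.

\begin{corollary}[Characterization of subquadratic sparsifiability]
\label{cor:char}
For a family of simple digraphs, the following statements are equivalent. Each
is asserted for some $\delta>0$ and all sufficiently large members $G$.
\begin{enumerate}[label=(\roman*)]
\item $G$ has a $(1\pm n^{-\delta})$-spectral sparsifier with at most
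$n^{2-\delta}$ arcs.
\item $G$ has no $n^\delta$-antichain of volume at least $n^{2-\delta}$.
\item A sparsifier as in (i) can be found in randomized polynomial time.
\end{enumerate}
\end{corollary}

For classes closed under induced subgraphs, the criterion becomes a forbidden
pattern. A \emph{one-way biclique of order $t$} is a digraph on disjoint
$t$-sets $X,Y$ in which $Y$ is independent and the arcs between $X$ and $Y$ are
exactly $X\times Y$ or exactly $Y\times X$. The arcs inside $X$ are arbitrary.

\begin{corollary}[Dichotomy for hereditary classes]\label{cor:hered}
If a hereditary class of simple digraphs contains one-way bicliques of every
order, then it has arbitrarily large members with $\spn_{1/768}(G)\ge n^2/16$.
If it contains none of order $t$, then all its members satisfy
$\spn_\eps(G)\le\widetilde O_t(n^{2-1/(t+13)}/\eps^2)$ for $0<\eps\le1/2$.
\end{corollary}

The form $2-\Theta(1/t)$ of the exponent is optimal, as one sees by orienting a
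dense $K_{t,t}$-free bipartite graph from one side to the other. The restriction
to simple digraphs in Theorem~\ref{thm:main} is also needed. With weights, it is
NP-hard to distinguish $O(n)$ arcs from $n^{2-\delta}$ arcs
(Proposition~\ref{prop:hard}).

\paragraph{Weighted digraphs: when independent sampling works.}
An \emph{out-fan} is a nonempty arc set $F$ that forms vertex-disjoint
out-stars. Its heads are called \emph{leaves}. Lengths $\ell$ \emph{separate}
$F$ if $\dist_\ell(u,v)\ge1$ for every leaf $v$ and every other endpoint $u$ of
$F$. An \emph{in-fan} is defined in the same way in the reversed digraph, and a
\emph{fan} is of either type. Put
\[
   \capa(F):=\min\{\|\ell\|^2:\ell\text{ separates }F\}.
\]
This is a convex quadratic program. For a single arc $e=(u,v)$, its value is
$\min\{Q_G^+(x):x_u-x_v=1\}$, the directed effective conductance. Thus
weight divided by capacity extends the leverage score from arcs to star forests.

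Let $\pi\in(0,1]^E$. Retain each arc $e$ independently with probability $\pi_e$
and give it weight $W_e:=w_e/\pi_e$. Let $Z$ be the least $\eps$ for which the
result is a $(1\pm\eps)$-spectral sparsifier. For $S\subseteq E$ define
\[
   \Lambda(S):=\max_{\text{fans }F\subseteq S}\frac{W(F)}{\capa(F)},
   \qquad W(F):=\sum_{e\in F}W_e,\qquad\Lambda(\varnothing):=0,
\]
where capacities are measured in $G$. Finally, let
$\mathfrak L_G(\pi):=\E\Lambda(S)$, where $S$ is the set of arcs on which two
independent samples disagree. This set contains each arc independently with
probability $2\pi_e(1-\pi_e)$.

\begin{theorem}[Sampling error and fan leverage]\label{thm:fan}
For every weighted digraph $G$ and every $\pi\in(0,1]^E$,
\[
   \tfrac14\,\mathfrak L_G(\pi)\le\E Z
   \le C\Bigl(\sqrt{L^9\,\mathfrak L_G(\pi)}+L^9\,\mathfrak L_G(\pi)\Bigr).
\]
\end{theorem}

There is no assumption on balance, density, or the range of the weights. For
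undirected graphs, the theorem recovers effective-resistance sampling up to
logarithmic factors. Neither exponent of $\mathfrak L_G(\pi)$, namely $1$ on the
left and $1/2$ on the right, can be improved (Section~\ref{sec:undirected}).

\paragraph{Orientations of expanders: nearly linear upper bounds.}
Let $0<p\le1$ and $\mu\ge1$. An undirected graph is \emph{$(p,\mu)$-mixing} if
all disjoint vertex sets $X,Y$ satisfy
\begin{equation}\label{eq:mix}
   \tfrac p2|X||Y|-\mu(|X|+|Y|)\le e(X,Y)\le2p|X||Y|+\mu(|X|+|Y|).
\end{equation}
The complete graph is $(1,1)$-mixing. A $d$-regular graph whose nontrivial
eigenvalues are at most $\lambda$ in absolute value is $(d/n,\lambda)$-mixing,
by the expander mixing lemma. For every $p$, the random graph $G(n,p)$ is
$(p,3\ln n)$-mixing with high probability (Appendix~\ref{app}).

\begin{theorem}[Sparsification of oriented expanders]\label{thm:exp}
Let $G$ be a simple digraph whose underlying graph is $(p,\mu)$-mixing. For
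$0<\eps\le1/2$,
\[
   \spn_\eps(G)\le\widetilde O\bigl(\mu n/\eps^4+n/\eps^{10}\bigr).
\]
\end{theorem}

So with high probability, all orientations of $G(n,p)$ have nearly linear
sparsifiers, even when almost no edge lies in a triangle. The linear dependence
on $\mu$ is optimal. Take the complete multipartite graph with ordered parts of
size $\mu$ and orient it forward. It is $(1,\mu)$-mixing, and each of the
$\mu(n-\mu)$ arcs between consecutive parts is alone in some directed cut.

These results have limits. Theorem~\ref{thm:main} loses polynomial factors in
$K$, so it does not determine the exponent of $\spn_\eps(G)$ or characterize
nearly linear size. Theorem~\ref{thm:exp} is an existence statement, and for
tournaments its dependence on $\eps$ is worse than in~\cite{Y26}.

\subsection{Technical overview}

We outline the three arguments in the order in which they are proved.

\paragraph{From sampling error to fans.}
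We write each arc energy as an integral of bounded functions of
$\min\{y_u,-y_v\}$, where $y$ is a shifted, scaled, and clipped potential. By
chaining, a large error forces these functions to shatter many sampled arcs. A
minimum is small only if one of its two terms is small, so for half of these
arcs we may assume that the head is responsible. Then $O(\log n)$ of the
shattering potentials separate a constant fraction of the heads from one
another. The largest drop of these potentials on each arc gives lengths that
separate a fan.

\paragraph{From fans to antichains.}
Suppose there is no large approximate antichain of high-degree vertices. Then,
for any lengths of small norm, most high-degree vertices can be strung along
short walks. Averaging gives a random family of walks with small congestion. For
a typical arc $u\to v$, the walk through $v$ visits many out-neighbors of $u$
before $v$. Lengths separating a fan must therefore make the walk long, or make
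many arcs leaving $u$ long. Both options are expensive. Conversely, the vertices
of an approximate antichain can be moved freely at low energy, which exposes
each omitted arc that touches them.

\paragraph{Oriented expanders.}
We order the vertices to maximize the number of forward arcs. Expansion makes it
expensive to separate an earlier set from a later one. A fan of forward arcs
with many centers pays for separating the centers from the leaves. If it has few
centers, then sampling has spread its leaves along the order, and it pays for
separating early leaves from late ones.

\subsection{Relation to previous work}

The closest work is that of Yoshida~\cite{Y26}, who bounds the sampling error by
a Gaussian width and estimates that width for tournaments. From that paper we
take the disagreement set $S$, the summation of clipped energies, the grouping
of arcs by endpoint distance, and the comparison of potentials that only omitted
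arcs can distinguish. Cen et al.~\cite{Cen} showed that sampling by directed
edge connectivity can fail, so single-arc connectivities do not suffice. Row
sampling for squared ReLU losses~\cite{MO} applies when the undirected energy is
at most a bounded multiple of $Q_G^+$, which excludes acyclic digraphs. The
matrix notion of directed sparsification~\cite{Cohen,PSZZ} does not preserve
$Q_G^+$.

Brakensiek and Guruswami~\cite{BG} bound the sparsifier size of a binary code by
its non-redundancy. Khanna, Putterman, and Sudan developed a real-valued theory
(see~\cite[Section~6.1]{BPSV}). Non-redundancy is a worst case over sets of
coordinates. For directed cuts it is always at least $|E|/4$, because every
digraph has a directed cut of that size, so it does not distinguish among
digraphs.

That shattering is the obstruction to uniform convergence is a classical
principle~\cite{Tal,ABCH}. Our contribution is the conversion of shattered sets
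into fans and antichains. Separating terminals with logarithmically many
bipartitions is the idea behind the isolating cuts of Li and
Panigrahi~\cite{LP}. We also use Rudelson's self-bounding argument~\cite{Rud},
the Gallai--Roy coloring argument~\cite{Gal}, Blackwell's averaging
scheme~\cite{Bla}, and median orders~\cite{HT}. Our capacity is a directed form
of the reciprocal of Duffin's extremal length~\cite{Duf}.

\subsection{Organization}

Section~\ref{sec:fan} proves Theorem~\ref{thm:fan}. Section~\ref{sec:simple}
proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:exp} treats
oriented expanders, and Section~\ref{sec:hard} proves hardness for weighted
digraphs. Two probabilistic estimates are deferred to the appendix.

\section{Fan Leverage and Independent Sampling}\label{sec:fan}

The aim of this section is Theorem~\ref{thm:fan}. Write $Q=Q_G^+$ and
$\nabla_ex=x_u-x_v$ for $e=(u,v)$. For $z\in\mathbb R^E$, put
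\[
   N(z):=\sup_{Q(x)>0}\frac{|\sum_ez_eW_e(\nabla_ex)_+^2|}{Q(x)}.
\]
If $\xi$ is the indicator vector of the sample, then $Z=N(\xi-\pi)$.

Until Section~\ref{sec:fanproof}, fix a nonempty set $S\subseteq E$, and put
$\Lambda=\Lambda(S)$ and $D=N(\mathbf 1_S)$. Lengths with
$\ell\ge(\nabla x)_+$ satisfy $\dist_\ell(u,v)\ge x_u-x_v$. In particular, if
$\nabla_ex>0$, then $(\nabla x)_+/\nabla_ex$ separates the fan $\{e\}$. Hence
\begin{equation}\label{eq:single}
   W_e(\nabla_ex)_+^2\le\Lambda Q(x)\quad(e\in S),
   \qquad\text{so}\qquad D\le n^2\Lambda
   \quad\text{and}\quad D/n\le\sqrt{\Lambda D}.
\end{equation}

\subsection{Shattered arc sets contain fans}

We bound the complexity of the functions
\[
   \psi_e(y):=\min\bigl\{1,(\min\{y_u,-y_v\}-1)_+\bigr\},\qquad e=(u,v),
\]
on potentials of low energy. A set of vectors \emph{$h$-shatters} a coordinate
set $T$ if there are numbers $\theta_e$ such that, for every
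$\sigma\in\{\pm1\}^T$, one of the vectors $f$ satisfies
$\sigma_e(f_e-\theta_e)\ge h$ for all $e\in T$.

\begin{lemma}[From shattering to fans]\label{lem:shatter}
Let $0<h\le1$, and let $T\subseteq S$ satisfy $W_e\ge W$ for all $e\in T$. If
$\{\psi(y):Q(y)\le\lambda\}$ $h$-shatters $T$, then
$|T|\le CL\Lambda\lambda/(Wh^2)$.
\end{lemma}

\begin{proof}
Let $y^\sigma$ realize the pattern $\sigma$, write $e=(u_e,v_e)$, and put
$t_e=1+\theta_e$. Since $\psi_e$ takes values in $[0,1]$, we have
$t_e\in[1+h,2-h]$. If $\sigma_e=1$, then
\[
   y^\sigma_{u_e}\ge t_e+h\qquad\text{and}\qquad y^\sigma_{v_e}\le-t_e-h.
\]
If $\sigma_e=-1$, then $y^\sigma_{u_e}\le t_e-h$ or
$y^\sigma_{v_e}\ge-t_e+h$. For uniform $\sigma$, one of these last two events
has probability at least $1/4$. Reversing all arcs and negating all potentials
exchanges the two events and preserves $Q$, $\psi$, and $\Lambda$. We may
therefore assume that the event
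\[
   \mathcal H_e:=\{\sigma:y^\sigma_{v_e}\ge-t_e+h\}
\]
has probability at least $1/4$ for all $e$ in a set $T_1$ with $|T_1|\ge|T|/2$.

Say that $e'\ne e$ \emph{blocks} $e\in T_1$ if
$\Prob[\mathcal H_e,\ \sigma_{e'}=1]<1/16$. In that case
$\E[\mathbf 1_{\mathcal H_e}\sigma_{e'}]<-1/8$. By Bessel's inequality, at most
$64$ arcs block $e$. So there is $T_2\subseteq T_1$ with $|T_2|\ge|T_1|/129$ in
which no arc blocks another. Draw $k=64L$ independent patterns. There are fewer
than $n^4$ ordered pairs of arcs, and $(15/16)^k<n^{-4}$. We thus obtain
potentials $y^1,\ldots,y^k$ of energy at most $\lambda$ such that, for all
distinct $e,e'\in T_2$, some $j$ satisfies
\begin{equation}\label{eq:pair}
   y^j_{v_e}\ge-t_e+h,\qquad y^j_{v_{e'}}\le-t_{e'}-h.
\end{equation}

For $\tau\in1+h\mathbb Z$, let $F_\tau=\{e\in T_2:\tau\le t_e<\tau+h\}$. At most
$1/h$ of these sets are nonempty. Let $y^{j,\tau}$ be $y^j$ clipped to
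$[-\tau-h,-\tau]$. For distinct $e,e'\in F_\tau$, \eqref{eq:pair} gives
$y^{j,\tau}_{v_e}-y^{j,\tau}_{v_{e'}}=h$ for some $j$. In particular the heads
are distinct. The potential $y^+$ for the all-ones pattern exceeds $1$ on all
tails and is below $-1$ on all heads. Therefore each nonempty $F_\tau$ is an
out-fan, and it is separated by
\[
   \ell=\max\Bigl\{(\nabla y^+)_+,\ h^{-1}\max_j(\nabla y^{j,\tau})_+\Bigr\}.
\]
Thus $\capa(F_\tau)\le\lambda+h^{-2}\sum_jQ(y^{j,\tau})$. The clipping intervals
have disjoint interiors, so $\sum_\tau Q(y^{j,\tau})\le Q(y^j)\le\lambda$.
Consequently,
\[
   W|T_2|\le\Lambda\sum_\tau\capa(F_\tau)
   \le\Lambda\lambda\Bigl(\frac1h+\frac k{h^2}\Bigr).\qedhere
\]
\end{proof}

Chaining turns this into the following estimate, proved in Appendix~\ref{app}.
From now on, $\sigma$ has independent uniform signs on $S$ and is zero elsewhere.

\begin{lemma}[Signed sums at one scale]\label{lem:local}
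The random variable
$\mathcal A:=\sup_{Q(y)>0}|\sum_e\sigma_eW_e\psi_e(y)|/Q(y)$ satisfies
$\E\mathcal A\le CL^{7/2}\sqrt{\Lambda D}$.
\end{lemma}

\subsection{Decomposing squared differences by scale}

We now pass from the functions $\psi_e$ to the arc energies, at the cost of one
logarithmic factor.

\begin{lemma}[Summing over scales]\label{lem:scales}
For every $\sigma$, we have $N(\sigma)\le CL\mathcal A+2\sqrt{\Lambda D}$.
\end{lemma}

\begin{proof}
Let $r$ range over $2^{\mathbb Z}$, and put
$\Psi_r(\Delta)=(\Delta-2r)_+^2-(\Delta-4r)_+^2$. This function is
nondecreasing and $4r$-Lipschitz, and it vanishes for $\Delta\le2r$. By
telescoping, $\sum_r\Psi_r(\Delta)=\Delta_+^2$. The identity
$\int_{\mathbb R}(\min\{a-s,s-b\}-r)_+\,ds=(a-b-2r)_+^2/4$ gives
\begin{equation}\label{eq:integral}
   \Psi_r(\nabla_ex)=4r\int_{\mathbb R}\psi_e\bigl((x-s)/r\bigr)\,ds.
\end{equation}

Fix $x$. Form $x^{(r)}$ by shrinking to zero every gap shorter than $r/n^2$
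between consecutive values of $x$, and leaving the other gaps unchanged. For an
arc $e$, write $\Delta=(\nabla_ex)_+$ and $\Delta_r=(\nabla_ex^{(r)})_+$. Then
$\Delta-r/n\le\Delta_r\le\Delta$, and $\Delta_r=0$ if $r>n^2\Delta$. Hence
\begin{equation}\label{eq:collapse}
   0\le\Delta^2-\sum_r\Psi_r(\Delta_r)
   \le\sum_{r<\Delta/2}\frac{4r^2}n\le\frac{2\Delta^2}n.
\end{equation}

Let $y^{r,s}$ be $(x^{(r)}-s)/r$ clipped to $[-2,2]$. This clipping does not
change $\psi$. The quantity $r(\nabla_ey^{r,s})_+$ is at most
$\min\{\Delta,4r\}$, and its integral over $s$ is $4r\Delta_r$. Therefore
\[
   \sum_r4r\int(\nabla_ey^{r,s})_+^2\,ds
   \le\sum_{r\le n^2\Delta}16\Delta\min\{\Delta,4r\}\le CL\Delta^2.
\]
Combining this with \eqref{eq:integral} for $x^{(r)}$ and with
\eqref{eq:collapse}, we get
\[
   \Bigl|\sum_e\sigma_eW_e(\nabla_ex)_+^2\Bigr|
   \le\mathcal A\sum_r4r\int Q(y^{r,s})\,ds+\frac{2D}nQ(x)
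   \le\Bigl(CL\mathcal A+\frac{2D}n\Bigr)Q(x).
\]
The last inequality in \eqref{eq:single} completes the proof.
\end{proof}

\subsection{Proof of the sampling theorem}\label{sec:fanproof}

It remains to average over the disagreement set and to prove the converse.

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Let $\xi,\xi'$ be independent samples, with errors $Z,Z'$. Jensen's inequality
and the triangle inequality give
\[
   \E Z\le\E N(\xi-\xi')\le2\E Z.
\]
Conditional on its support $S$, the vector $\xi-\xi'$ is distributed as
$\sigma$. Also $N(\mathbf 1_S)\le N(\xi)+N(\xi')\le2+Z+Z'$. By
Lemmas~\ref{lem:local} and~\ref{lem:scales} and Cauchy--Schwarz,
\[
   \E Z\le CL^{9/2}\sqrt{\mathfrak L_G(\pi)\,(2+2\E Z)}.
\]
Solving for $\E Z$ gives the upper bound.

For the lower bound, condition on a nonempty $S$. Let $F$ attain $\Lambda(S)$,
and let $\ell$ attain $\capa(F)$. By symmetry, assume that $F$ is an out-fan.
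Let $I_\sigma$ be the set of heads of arcs $e\in F$ with $\sigma_e=1$, and put
\begin{equation}\label{eq:witness}
   x^\sigma_v:=\min\{1,\dist_\ell(v,I_\sigma)\}.
\end{equation}
Then $\nabla x^\sigma\le\ell$, so $Q(x^\sigma)\le\capa(F)$. An arc $e\in F$ has
drop $1$ if $\sigma_e=1$ and drop $0$ otherwise. The signs outside $F$ are
independent of $x^\sigma$. Hence
\[
   \capa(F)\,\E_\sigma N(\sigma)
   \ge\E_\sigma\sum_e\sigma_eW_e(\nabla_ex^\sigma)_+^2=W(F)/2.
\]
Averaging over $S$ gives $2\E Z\ge\mathfrak L_G(\pi)/2$.
\end{proof}

Two applications of Markov's inequality give the form used below.

\begin{corollary}[Sparsification from a leverage bound]\label{cor:sample}
Let $0<\eps\le1/2$. If $\mathfrak L_G(\pi)\le c\eps^2/L^9$, then with
probability at least $3/4$ the sample is a $(1\pm\eps)$-spectral sparsifier with
at most $8\sum_e\pi_e$ arcs.
\end{corollary}

\subsection{Comparison with effective resistances}\label{sec:undirected}

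We check that single arcs suffice in the undirected case. Suppose that
$Q_U(x):=\sum_ew_e(\nabla_ex)^2$ is at most $\beta Q(x)$ for all $x$. Bidirected
graphs have $\beta=2$. Let $R_e$ be the effective resistance for $Q_U$. Given an
out-fan $F$, use \eqref{eq:witness} to define
$\hat x^e=\E[\sigma_ex^\sigma]$ for $e\in F$. Then $\nabla_e\hat x^e=1/2$, and
Bessel's inequality gives
\[
   \sum_{e\in F}\frac1{4R_e}\le\sum_{e\in F}Q_U(\hat x^e)
   \le\E Q_U(x^\sigma)\le\beta\capa(F).
\]
In-fans are symmetric. So Corollary~\ref{cor:sample} applies to
$\pi_e=\min\{1,CL^9\beta w_eR_e/\eps^2\}$ and gives
$\widetilde O(\beta n/\eps^2)$ arcs, as in~\cite{SS,MO}.

For the bidirected complete graph sampled at rate $\rho/n\le1/2$ with
$\rho\ge1$, this shows $\mathfrak L_G(\pi)=O(1/\rho)$. The outdegree of one
vertex already gives $\E Z=\Omega(\rho^{-1/2})$, so the square root in
Theorem~\ref{thm:fan} is needed. At the other extreme, if $\pi_e=1/2$ for one
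arc and $\pi=1$ elsewhere, then $\E Z=\mathfrak L_G(\pi)$.

\section{The Quadratic Threshold for Simple Digraphs}\label{sec:simple}

This section proves Theorem~\ref{thm:main}, so all weights are one. We first
show that fans have small leverage unless there is a large approximate
antichain. We then show that such an antichain obstructs every sparsifier.

\subsection{Upper bound by covering vertices with walks}

We construct a random family of walks with small congestion and use it to bound
fan capacities from below. Put
\[
   B:=\{v:\deg(v)\ge n/K\},\qquad k:=16K,\qquad h:=kK,\qquad
   M:=256K^2h^2=2^{16}K^6.
\]
A \emph{segment} is a sequence of $h$ distinct \emph{marked} vertices of $B$,
together with a directed path from each to the next. A \emph{cover} is a family
of segments with disjoint marked sets that leaves at most $n/K$ vertices of $B$
unmarked. The \emph{load} of a segment or cover is the vector in $\mathbb R^E$
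that counts how often its paths use each arc. The load $g$ of a cover satisfies
$\|g\|\le\|g\|_1\le n^2$.

\begin{lemma}[Covers with small congestion]\label{lem:cover}
In deterministic polynomial time, one can find either an $M$-antichain in $B$ of
size at least $n/(Kh)$, with its lengths, or a list of covers whose average load
$f$ satisfies $\|f\|^2\le4n/M$.
\end{lemma}

\begin{proof}
We first show that, given lengths with $\|\ell\|^2\le Mn$, one can find the
antichain or a cover whose load satisfies $\langle g,\ell\rangle\le n$. Form an
auxiliary digraph on the unmarked vertices of $B$, with an arc $u\to v$ when
$\dist_\ell(u,v)<1$. Choose an inclusion-maximal acyclic set of its arcs. If
this set contains a path on $h$ vertices, make that path a segment using
shortest paths of $G$, and repeat. Otherwise, label each vertex by the number of
vertices on a longest path of the acyclic set ending there. The endpoints of any
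auxiliary arc are joined in some direction by a path of the acyclic set, so
their labels differ. Each of the fewer than $h$ label classes is therefore an
$M$-antichain. If more than $n/K$ vertices are unmarked, one class is large
enough. If not, we have a cover made of at most $n$ paths of length less than
one.

Now put $s_0=0$. Apply this procedure with $\ell=\sqrt{Mn}\,s_t/\|s_t\|$, or
with $\ell=0$ if $s_t=0$. Stop if it finds an antichain, and otherwise put
$s_{t+1}=s_t+g$. With $\gamma=\sqrt{n/M}$, we have
$\langle g,s_t\rangle\le\gamma\|s_t\|$, and so
\[
   \|s_{t+1}\|^2\le(\|s_t\|+\gamma)^2+n^4.
\]
By induction, $\|s_t\|\le t\gamma+n^2\sqrt t$. After $t=Mn^3$ rounds,
$\|s_t/t\|\le2\gamma$. All distance comparisons can be made in integers after
squaring.
\end{proof}

\begin{lemma}[Fan capacities from covers]\label{lem:capacity}
Given a list of covers as in Lemma~\ref{lem:cover}, one can compute a set $E_0$
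of at most $14n^2/K$ arcs such that every fan $F\subseteq E\setminus E_0$ has
$\capa(F)\ge K|F|$.
\end{lemma}

\begin{proof}
Choose a cover uniformly from the list. Let $g_v$ be the load of the segment
that marks $v$, or zero if $v$ is unmarked, and put $f_v=\E g_v$. Then
$\sum_vf_v=hf$. Call $v$ \emph{congested} if $\langle f_v,hf\rangle>1/(64K)$.
There are at most $64Kh^2\|f\|^2\le n/K$ congested vertices. Since the $f_v$ are
nonnegative, every set $Y$ of uncongested vertices satisfies
\begin{equation}\label{eq:congestion}
   \Bigl\|\sum_{v\in Y}f_v\Bigr\|^2
   \le\sum_{v\in Y}\langle f_v,hf\rangle\le\frac{|Y|}{64K}.
\end{equation}

A cover \emph{supports} an arc $(u,v)$ if both of the following hold:
\begin{itemize}
\item $v$ is marked, and its segment marks at least $k$ out-neighbors of $u$
before $v$;
\item $u$ is marked, and its segment marks at least $k$ in-neighbors of $v$
after $u$.
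\end{itemize}
At most $2n^2/K$ arcs meet $V\setminus B$, and at most $2n^2/K$ meet an unmarked
vertex of $B$. Each pair of a vertex and a segment accounts for at most $2k$
further unsupported arcs, and there are at most $n/h$ segments. So each cover
fails to support at most $6n^2/K$ arcs. Let $E_0$ consist of the arcs that are
supported with probability less than $1/2$ or that meet a congested vertex. Then
$|E_0|\le12n^2/K+2n^2/K$.

Let $\ell$ separate an out-fan $F\subseteq E\setminus E_0$ with leaf set $Y$.
In-fans are symmetric. Fix a cover, and consider a supported arc $(u,v)\in F$
with $\langle g_v,\ell\rangle<1/2$. The segment of $v$ marks no other leaf,
because leaves are at distance at least one in both directions. Each
out-neighbor $v'$ of $u$ marked before $v$ on this segment satisfies
\[
   \ell_{uv'}\ge\dist_\ell(u,v)-\dist_\ell(v',v)>1/2.
\]
Different such arcs of $F$ belong to different segments, so they yield disjoint
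sets of at least $k$ arcs longer than $1/2$. There are therefore at most
$4\|\ell\|^2/k$ of them. The other supported arcs of $F$ number at most
$2\sum_{v\in Y}\langle g_v,\ell\rangle$. Taking expectations and using
\eqref{eq:congestion}, we obtain
\[
   \frac{|F|}2\le\frac{\|\ell\|^2}{4K}+2\|\ell\|\sqrt{\frac{|F|}{64K}}.
\]
With $\|\ell\|^2=\tau K|F|$, this reads $2\le\tau+\sqrt\tau$. Hence $\tau\ge1$.
\end{proof}

\subsection{Lower bound via approximate antichains}

We build a potential around which the vertices of an antichain can move freely.
A second difference of energies then detects the omitted arcs.

\begin{lemma}[Support lower bound]\label{lem:lower}
If $A$ is an $M$-antichain of a simple digraph $G$, for any $M\ge1$, then
\[
   \spn_\eps(G)\ge\vol(A)/2-48\eps Mn^2.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the associated lengths, and call an arc \emph{short} if its length
is at most $1/4$. No short arc joins two vertices of $A$. Let $I$ be the set of
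vertices with short arcs to at least two vertices of $A$. Let $O$ be the set of
vertices with short arcs from at least two vertices of $A$. Both sets avoid $A$.
For $o\in O$ and $i\in I$, there are short arcs $z\to o$ and $i\to z'$ with
distinct $z,z'\in A$, so $\dist_\ell(o,i)\ge1/2$. The potential
\[
   y_v:=\min\{1,2\dist_\ell(v,I)\}
\]
therefore equals $0$ on $I$ and $1$ on $O$, and it satisfies $\nabla y\le2\ell$.

Let $x\in[0,1]^V$ agree with $y$ outside $A$. Arcs avoiding $A$ contribute at
most $4Mn$ to $Q(x)$. At most $16Mn$ arcs are not short. Arcs from $I$ to $A$
and from $A$ to $O$ contribute nothing, and at most $2n$ other short arcs meet
$A$. So $Q(x)\le22Mn$. After changing one more coordinate within $[0,1]$, the
energy is still at most $24Mn$.

Let $H$ be a $(1\pm\eps)$-spectral sparsifier. For a vertex $a$, let $Y_a$ be
the set of vertices of $A$ that are adjacent to $a$ in $G$ but not in $H$. For
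$s,t\in\{0,1\}$, let $x^{s,t}$ equal $s$ at $a$, equal $t$ on $Y_a$, and agree
with $y$ elsewhere. Consider
\[
   Q(x^{1,0})+Q(x^{0,1})-Q(x^{0,0})-Q(x^{1,1}).
\]
An arc between $a$ and $Y_a$, in either direction, contributes its weight to
this expression. Every other arc depends on at most one of $s,t$ and cancels.
The expression is thus at least $|Y_a|$ for $G$, and its counterpart for $H$ is
zero. It follows that $|Y_a|\le4\eps\cdot24Mn$. Summing over $a$ gives
$2|E(H)|\ge\vol(A)-96\eps Mn^2$.
\end{proof}

\subsection{Proof of the characterization}

We now combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Lemma~\ref{lem:cover}. If it returns an antichain $A$, then
$|A|\ge n/(16K^3)$ and $\vol(A)\ge n^2/(16K^4)$, and Lemma~\ref{lem:lower}
gives (b). Otherwise take $E_0$ from Lemma~\ref{lem:capacity}. Set $\pi=1$ on
$E_0$, and let $\pi$ equal the stated rate $q$ elsewhere. We may assume $q<1$.
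The disagreement set avoids $E_0$, so $\mathfrak L_G(\pi)\le1/(qK)$.
Corollary~\ref{cor:sample} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
We may assume $\delta\le1$. By Lemma~\ref{lem:lower}, (i) with $\delta$ implies
(ii) with $\delta/3$. Under (ii), outcome (b) is impossible for
$K=\lfloor n^{\delta/7}\rfloor$ and large $n$. Outcome (a) with $\eps=K^{-1/4}$
then gives (iii). Clearly (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hered}]
In a one-way biclique on $n$ vertices, $Y$ is a $1$-antichain of volume $n^2/4$.
The first assertion follows from Lemma~\ref{lem:lower}.

For the second, let $n$ be large and put $K=\lfloor n^{1/(t+13)}\rfloor$. It
suffices to exclude outcome (b), so suppose that it gives $A$ and $\ell$. At
most $Mn$ arcs lie inside $A$. Among the two-cycles joining a fixed vertex to
$A$, all but one contain an arc of length at least $1/2$. So $O(Mn)$ two-cycles
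meet $A$. Hence half of the vertices of $A$ have only $O(K^9)$ neighbors in $A$
and lie on only $O(K^9)$ two-cycles. These vertices contain an independent set
of size $\Omega(n/K^{12})$.

After possibly reversing all arcs, half of this independent set consists of
vertices with at least $n/(4K)$ in-neighbors that are not out-neighbors. For
each such vertex, a uniform $t$-set $X$ consists of these in-neighbors with
probability at least $(8K)^{-t}$. So some $X$ serves
$\Omega_t(n/K^{t+12})\ge t$ vertices, as in the K\H{o}v\'ari--S\'os--Tur\'an
argument. This gives an induced one-way biclique of order $t$, a contradiction.
\end{proof}

\section{Sampling Oriented Expanders Along a Median Order}\label{sec:exp}

This section proves Theorem~\ref{thm:exp}. Neighbors and the counts $e(\cdot)$
refer to the underlying graph. Applying \eqref{eq:mix} to a maximum cut of $X$
gives
\begin{equation}\label{eq:inside}
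   e(X)\le p|X|^2+2\mu|X|.
\end{equation}
Call a vertex outside $Y$ \emph{atypical} for $Y$ if its number of neighbors in
$Y$ lies outside $[p|Y|/4,4p|Y|]$. If $p|Y|\ge8\mu$, then \eqref{eq:mix} shows
that at most $8\mu/p$ vertices have too few neighbors and at most $\mu/p$ have
too many.

Identify $V$ with $[n]$ so that the number of forward arcs is maximum. Let
$\Omega$ be an interval and $T\subseteq\Omega$. Moving $T$ behind
$\Omega\setminus T$, with the order inside each set unchanged, reverses exactly
the pairs $u<v$ with $u\in T$ and $v\in\Omega\setminus T$. By maximality,
\begin{equation}\label{eq:median}
   \text{at least half of the adjacent pairs of this kind carry the arc }u\to v.
\end{equation}

For $j\ge0$ with $D=n/2^j\ge1$, the \emph{level-$j$ intervals} are the sets
$[n]\cap(sD,(s+1)D]$ for integers $0\le s<2^j$. Their sizes lie in $[D/2,2D]$. A
\emph{window} of scale $D$ is a union $\Omega$ of three or four consecutive
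level-$j$ intervals. Each vertex lies in at most seven windows per level, and
there are at most $L$ levels. Let $\|\ell\|_\Omega^2$ be the sum of $\ell_e^2$
over the arcs inside $\Omega$.

\subsection{The cost of separating an earlier set from a later set}

The next lemma plays the role of the two-arc paths in a tournament. For a power
of two $M$, the \emph{$M$-cells} of a window are its at most $4M$ subintervals
of level $j+\log_2M$.

\begin{lemma}[Forward capacity in a window]\label{lem:route}
There are constants $C_0,C_1\ge1$ with the following property. Let $\Omega$ be a
window of scale $D$, put $b=D/M$ and $\Gamma_M=C_1M^4L^2$, and suppose
$pb\ge C_0M\mu$. Then there is $B_M\subseteq\Omega$ with $|B_M|\le CM\mu/p$ such
that:
\begin{enumerate}[label=(\alph*)]
\item each vertex of $\Omega\setminus B_M$ has at most $8pb$ neighbors in each
cell other than its own;
\item if $X,Y\subseteq\Omega\setminus B_M$ are nonempty, $X$ precedes $Y$ with
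at least $2L$ whole cells between them, and $\dist_\ell(X,Y)\ge1/2$, then
\[
   \|\ell\|_\Omega^2\ge pD\min\{|X|,|Y|\}/\Gamma_M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the at most $s:=\lceil36M\mu/p\rceil$ vertices of $\Omega$ that are
atypical for some cell. Repeatedly add any vertex of $\Omega$ with at least
$pb/32$ neighbors in the current set, and let $B_M$ be the result. If $s$
vertices were added, a set of size at most $2s$ would span at least $spb/32$
edges. This contradicts \eqref{eq:inside} for large $C_0$. So $|B_M|\le2s$, and
(a) holds.

Let $v\in\Omega\setminus B_M$ lie outside the last cell. It has at least $pb/8$
neighbors in the next cell. Apply \eqref{eq:median} with $T=\{v\}$ to the
interval from $v$ to the end of that cell. It follows that $v$ has at least
$pb/16$ out-neighbors in its own cell or the next one, and at least $pb/32$ of
them avoid $B_M$. Symmetrically, a vertex of $\Omega\setminus B_M$ outside the
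first cell has at least $pb/32$ in-neighbors that avoid $B_M$ and lie in its own
cell or the previous one.

For (b), put $t=\min\{|X|,|Y|\}\le8D$. We may assume
$\|\ell\|_\Omega^2<pbt/(2^{12}L^2)$. Then fewer than $pbt/64$ arcs inside
$\Omega$ are longer than $1/(8L)$. Put $X_0=X$. To form $X_{i+1}$, add to $X_i$
the out-neighbors described above that are reached from $X_i$ by arcs of length
at most $1/(8L)$. For $i<L$, the set $X_{i+1}$ spans at least $pb|X_i|/64$ arcs,
hence at least $pb|X_i|/128$ edges. Since $2^L>n$, some $i<L$ has
$|X_{i+1}|\le2|X_i|$. For this $i$, \eqref{eq:inside} gives
$p|X_{i+1}|+2\mu\ge pb/256$. Therefore $|X_L|\ge b/512$.

Grow $Y_L$ backward from $Y$ in the same way. Each set has advanced by at most
$L$ cells, so $X_L$ precedes $Y_L$. Also $\dist_\ell(X_L,Y_L)\ge1/4$, and
\eqref{eq:mix} gives $e(X_L,Y_L)\ge cpb^2$. For $0\le\theta<1/4$, apply
\eqref{eq:median} to
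\[
   T_\theta=\{v\in\Omega:\dist_\ell(X_L,v)\le\theta\}.
\]
At least $cpb^2/2$ arcs go from $T_\theta$ to $\Omega\setminus T_\theta$. An arc
$e$ does so only for a set of $\theta$ of measure at most $\ell_e$. So the
lengths inside $\Omega$ sum to at least $cpb^2/8$. By \eqref{eq:inside}, there
are $O(pD^2)$ arcs inside $\Omega$. Cauchy--Schwarz gives
$\|\ell\|_\Omega^2\ge c'pD^2/M^4\ge pDt/\Gamma_M$.
\end{proof}

\subsection{Proof of the expander theorem}

We choose probabilities window by window and then bound the leverage of all
sampled fans.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $K=CL^{10}/\eps^2$ with $C$ large. Let $M_0$ and $M_1$ be the least powers
of two with
\[
   M_0\ge2L,\qquad M_1\ge384LK\Gamma_{M_0},
   \qquad\text{and put}\qquad\rho=96K\Gamma_{M_1}.
\]
Thus $M_1=\widetilde O(\eps^{-2})$ and $\rho=\widetilde O(\eps^{-10})$. We use
only the levels with $pD\ge C_0\mu M_1^2$. At these levels,
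Lemma~\ref{lem:route} applies with both $M_0$ and $M_1$.

\paragraph{Inclusion probabilities.}
For each arc, take the coarsest level in use at which the indices of the
intervals containing its endpoints differ by at least two. They then differ by
two or three. Assign the arc to the window $\Omega$ that has these intervals,
$I$ and $J$, as its first and last. The unassigned arcs number $O(\mu M_1^2n)$.
This follows from \eqref{eq:inside}, applied to pairs of consecutive intervals
at the finest level in use, or to $V$ if at most level $0$ is in use. By
\eqref{eq:mix}, $O(M_1\mu D)$ of the arcs assigned to $\Omega$ meet
$B_{M_0}\cup B_{M_1}$. Keep all these arcs, and the unassigned arcs, with
probability one.

The other arcs assigned to $\Omega$ form a set $E^+$ from $I$ to $J$ and a set
$E^-$ from $J$ to $I$. Let $d(v)$ be the number of arcs of $E^-$ at $v$. By
Lemma~\ref{lem:route}(a), $d(v)\le8pD$. For $e=(u,v)\in E^-$, put
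$k_e=\min\{d(u),d(v)\}$. Set
\[
   \pi_e=\min\{1,\rho/(pD)\}\quad(e\in E^+),\qquad
   \pi_e=\min\{1,\rho/k_e\}\quad(e\in E^-).
\]
We have $|E^+|=O(pD^2)$ and $\sum_{e\in E^-}1/k_e\le|\Omega|$. So $E^+\cup E^-$
contributes $O(\rho D)$ to $\sum_e\pi_e$, and in total
$\sum_e\pi_e=\widetilde O(\mu M_1^2n+\rho n)$.

Let $S$ be the disagreement set. The expected number of arcs of $S\cap E^+$
between a given vertex and a given $M_1$-cell is at most $16\rho/M_1$. Since
$\rho/M_1\ge K$, a Chernoff bound and a union bound show that, with probability
at least $1-1/(nK)$, all these counts in all windows are at most $32\rho/M_1$.
We claim that on this event,
\begin{equation}\label{eq:claim}
   \|\ell\|_\Omega^2\ge K\,W(F)
\end{equation}
whenever $\ell$ separates a fan $F$ contained in $S\cap E^+$ or in $S\cap E^-$.
We treat out-fans. For in-fans, reverse both the arcs and the order in the
argument.

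\paragraph{Forward fans.}
Let $F\subseteq S\cap E^+$ have $t$ arcs, so that $W(F)=tpD/\rho$. Let $X$ be
its set of tails. If $|X|\ge K\Gamma_{M_0}t/\rho$, apply
Lemma~\ref{lem:route}(b) with $M_0$ to $X$ and the leaves. This gives
\eqref{eq:claim}. Otherwise, each $M_1$-cell contains at most
$32\rho|X|/M_1\le t/(12L)$ leaves. Scan the cells until at least $t/3$ leaves
have been seen, and then skip $2L$ cells. At least
$t-t/3-(2L+1)t/(12L)\ge t/3$ leaves remain. Apply Lemma~\ref{lem:route}(b) with
$M_1$ to the early and the late leaves. This gives
\[
   \|\ell\|_\Omega^2\ge\frac{pDt}{3\Gamma_{M_1}}\ge K\,W(F).
\]

\paragraph{Backward fans.}
Let $F\subseteq S\cap E^-$, and put $\Sigma=\sum_{e\in F}k_e=\rho W(F)$. We may
assume $\|\ell\|_\Omega^2<\Sigma/96$. Call an arc of $E^-$ \emph{short} if its
length is at most $1/4$. Fewer than $\Sigma/6$ arcs of $E^-$ are not short.

If some $e=(u,v)\in F$ has $k_e\ge\Sigma/3$, let $X$ be the set of heads of
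short arcs leaving $u$, and let $Y$ be the set of tails of short arcs entering
$v$. Otherwise, split $F$ into two parts, each carrying at least a third of
$\Sigma$. Let $X$ be the set of leaves of the first part, and let $Y$ be the set
of tails of short arcs entering the leaves of the second part. In both cases
$X\subseteq I$, $Y\subseteq J$, and $\dist_\ell(X,Y)\ge1/2$. Since
$d(\cdot)\le8pD$, both sets have size at least $\Sigma/(48pD)$.
Lemma~\ref{lem:route}(b) with $M_0$ gives
$\|\ell\|_\Omega^2\ge\Sigma/(48\Gamma_{M_0})\ge K\,W(F)$.

\paragraph{Summing over the windows.}
Lengths that separate a fan also separate each of its nonempty subsets. Split an
arbitrary fan in $S$ by window and direction, and apply \eqref{eq:claim} to each
part. Every arc lies inside at most $7L$ windows, so $\Lambda(S)\le14L/K$ on the
good event. We always have $\Lambda(S)\le\max_e1/\pi_e\le n$, because
$\capa(F)\ge|F|$. Hence $\mathfrak L_G(\pi)\le15L/K$, and
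Corollary~\ref{cor:sample} completes the proof.
\end{proof}

\section{From Simple Digraphs to Weighted Digraphs}\label{sec:hard}

This section shows that the algorithm of Theorem~\ref{thm:main} has no weighted
analogue. The reason is that many stars can share one bottleneck, and deciding
which stars can be active together is an independent-set problem.

\begin{proposition}[Hardness for weighted digraphs]\label{prop:hard}
Fix $0<\delta<1$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm
distinguishes weighted digraphs with $\spn_\eps(G)\le Cn$ for
$\eps=n^{-\delta/30}$ from those with $\spn_{1/2}(G)\ge n^{2-\delta}$.
\end{proposition}

\begin{proof}
Let $U$ be a graph on $[k]$, with $k$ large and independence number $\alpha$,
and let $1\le q\le k$. It is NP-hard to approximate $\alpha$ within
$k^{1-\eta}$ for any fixed $\eta>0$~\cite{Zuc}. So it suffices to reduce from
distinguishing $\alpha\le q$ and $\alpha\ge q\sqrt k$.

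Put $m=k^{\lceil3/\delta\rceil}$ and $\lambda=\lceil qk^{1/4}\rceil m$. Use
vertices $a_{i,r},b_{i,r},c_i,d_i,s_r,t$ for $i\in[k]$ and $r\in[m]$, so that
$2km\le n\le5km$. Include all arcs $a_{i,r}\to b_{i,r'}$ with weight one and all
arcs $s_r\to t$ with weight $\lambda$. Add \emph{heavy} arcs of weight $k^2m^2$:
\[
   a_{i,r}\to s_r,\qquad t\to b_{i,r},\qquad a_{i,r}\to c_i,\qquad
   d_i\to b_{i,r},\qquad c_i\to d_j\ \ (i,j\text{ adjacent in }U).
\]

Suppose $\alpha\le q$. Given $x$, let $\tau$ be the maximum of $(\nabla_ex)_+$
over the heavy arcs, and put $g_i=\max_rx_{a_{i,r}}-\min_rx_{b_{i,r}}$. Adjacent
$i,j$ satisfy $g_i+g_j\le6\tau$, so at most $q$ indices have $g_i>3\tau$. Also
$x_{a_{i,r}}-x_{b_{i,r'}}\le x_{s_r}-x_t+2\tau$. The unit arcs therefore have
total energy at most
\[
   2qm\sum_r(x_{s_r}-x_t)_+^2+17km^2\tau^2
   \le(2k^{-1/4}+17/k)\,Q(x)\le n^{-\delta/30}Q(x).
\]
Deleting them leaves a sparsifier with $O(n)$ arcs.

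Suppose instead that $I$ is an independent set with $|I|\ge q\sqrt k$, and let
$H$ be a $(1\pm\frac12)$-spectral sparsifier. Fix $r$. The cut $\{s_r\}$ shows
that $s_r\to t$ has weight at most $3\lambda/2$ in $H$. Let $T$ consist of
\begin{itemize}
\item $s_r$, and the vertices $a_{i,r}$ and $c_i$ for $i\in I$;
\item all $d_j$ and $b_{j,r'}$ with $j\notin I$;
\item those $b_{i,r'}$ with $i\in I$ for which $H$ retains $a_{i,r}\to b_{i,r'}$.
\end{itemize}
The arcs of $G$ leaving $T$ are $s_r\to t$ and the omitted arcs
$a_{i,r}\to b_{i,r'}$ with $i\in I$. Since
$Q_G^+(\mathbf 1_T)\le2Q_H^+(\mathbf 1_T)\le3\lambda$, at most $2\lambda$ of
these $|I|m$ unit arcs are omitted. So at least $m$ are retained. Summing over
$r$ gives $|E(H)|\ge m^2\ge n^{2-\delta}$.
\end{proof}

\appendix
\section{Probabilistic Estimates for Signed Sums and Random Graphs}\label{app}

We prove Lemma~\ref{lem:local} and verify \eqref{eq:mix} for random graphs. The
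first proof uses the covering theorem of Alon, Ben-David, Cesa-Bianchi, and
Haussler~\cite{ABCH} in the following form. Let $0<h\le1$ and $d\ge1$. If
$\mathcal F\subseteq[0,1]^m$ does not $(h/8)$-shatter any set of more than $d$
coordinates, then $\mathcal F$ contains an $h$-net of itself in the supremum
norm with at most $\exp(Cd\log^2(2m/h))$ elements.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $W$ and $\lambda$ range over $2^{\mathbb Z}$, and put
$S_W=\{e\in S:W\le W_e<2W\}$. Suppose $Q(y)\le\lambda$. An arc with
$\psi_e(y)>0$ has drop greater than two, so the weights $W_e$ of such arcs in
$S$ sum to at most $D\lambda$. Classes with $W>D\lambda$ therefore contribute
nothing to $\sum_e\sigma_eW_e\psi_e(y)$. Classes with $W<D\lambda/n^3$
contribute at most $2D\lambda/n$ in total. Call $(W,\lambda)$ \emph{relevant} if
$D\lambda/n^3\le W\le D\lambda$ and the set
\[
   \mathcal F_{W,\lambda}:=\{(\psi_e(y))_{e\in S_W}:Q(y)\le\lambda\}
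\]
contains a nonzero vector. There are $O(L)$ relevant pairs for each $\lambda$,
and $O(n^2L)$ in all.

Fix a relevant pair. By \eqref{eq:single}, $W\le\Lambda\lambda$. Every vector of
$\mathcal F_{W,\lambda}$ has at most $s=D\lambda/W$ nonzero coordinates. By
Lemma~\ref{lem:shatter} and the covering theorem, for $1\le i\le L$ there is a
$2^{-i}$-net $\mathcal N_i\subseteq\mathcal F_{W,\lambda}$ with
\[
   \log|\mathcal N_i|\le H_i:=C4^iL^3\Lambda\lambda/W.
\]
Put $\mathcal N_0=\{0\}$. For $f\in\mathcal F_{W,\lambda}$, let $f^i$ be a
nearest point of $\mathcal N_i$. The remainder $f-f^L$ contributes at most
$2s\cdot2W/n=4D\lambda/n$ to the signed sum. The increment $f^i-f^{i-1}$ has at
most $2s$ nonzero coordinates, each of absolute value at most $3\cdot2^{-i}$.
It takes at most $e^{2H_i}$ values as $f$ varies. By Hoeffding's inequality,
with probability at least $1-2e^{-u}$, all increments at step $i$ satisfy
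\[
   \Bigl|\sum_{e\in S_W}\sigma_eW_e(f^i_e-f^{i-1}_e)\Bigr|
   \le C2^{-i}W\sqrt{s(2H_i+u)}
   \le C\lambda\sqrt{\Lambda D(L^3+u)}.
\]

Let $\mathcal B$ be the maximum of the left side divided by $\lambda$, taken
over all increments and all $O(n^2L^2)$ triples $(W,\lambda,i)$. A union bound
and integration give $\E\mathcal B\le CL^{3/2}\sqrt{\Lambda D}$. For a given $y$
with $Q(y)>0$, choose $\lambda$ with $\lambda/2<Q(y)\le\lambda$, and sum over
the $O(L^2)$ pairs $(W,i)$. This gives
\[
   \mathcal A\le CL^2\mathcal B+CLD/n.
\]
The lemma now follows from \eqref{eq:single}.
\end{proof}

For $G(n,p)$, fix disjoint sets $X,Y$ and put $\bar e=p|X||Y|$. For $s\ge0$,
Chernoff bounds give
\[
   \Prob[e(X,Y)<\bar e/2-s]\le e^{-s},\qquad
   \Prob[e(X,Y)>2\bar e+s]\le e^{-s}.
\]
Take $s=3(|X|+|Y|)\ln n$. There are at most $(2n)^j$ pairs with $|X|+|Y|=j$. So
\eqref{eq:mix} with $\mu=3\ln n$ fails with probability at most
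$2\sum_{j\ge1}(2/n^2)^j=o(1)$.

\end{document}
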